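\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}

\title[Rigidity in non-Euclidean $\ell^q$ planes]{A short proof of the rigidity theorem for non-Euclidean $\ell^q$ planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short, self-contained proof is given of the theorem of Kitson and Power that a regular bar-joint framework in $(\bR^2,\|\cdot\|_q)$, $1\leq q\leq\infty$, $q\neq2$, is minimally infinitesimally rigid exactly when its graph is $(2,2)$-tight. One induction serves for every $q$. It deletes a vertex of degree at most three and restores it by means of a $3\times3$ determinant.
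\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Pollaczek-Geiringer \cite{PG} and Laman \cite{Lam}, generic rigidity in the Euclidean plane is decided by counting edges in subgraphs. Kitson and Power \cite[Theorems 3.6 and 4.10]{KP} found the corresponding count for the other $\ell^q$ planes: a regular framework on a simple graph $(V,E)$ is minimally infinitesimally rigid if and only if $|E|=2|V|-2$ and no non-empty set $X$ of vertices spans more than $2|X|-2$ edges. We prove their theorem, for the whole range $1\leq q\leq\infty$, $q\neq2$, using only linear algebra and calculus.

The obstacle to the usual induction is that a vertex of degree three may lie in a copy of $K_4$, in which case it cannot be traded for a new bar between two of its neighbours. The proof in \cite{KP} overcomes this with two construction theorems for simple $(2,2)$-tight graphs, one from \cite{NOP} for $1<q<\infty$ and one from \cite{NO} for $q=1,\infty$. Each involves four graph moves, every move needs its own geometric argument, and $K_4$ must be shown to be rigid. Dewar's extension to all non-Euclidean normed planes \cite{Dew} also proceeds through $K_4$ and a list of moves. Closest to our approach is that of Clinch and Kitson \cite{CK} for $q=1,\infty$, who prove the finer result that any prescribed decomposition into two spanning trees can be realised. They pass to multigraphs, for which the two Henneberg moves suffice by a theorem of Tay \cite{Tay}. Their parallel edges are placed in directions where the norm is not smooth, and undoing such a placement takes a substantial case analysis.

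We also pass to multigraphs, but we do not ask the added edge to be a bar. It carries an arbitrary linear constraint, unrelated to the placement, and its only purpose is to supply a flex in which two neighbours of the deleted vertex have \emph{different velocities}. In the Euclidean plane this information would be too weak, since the neighbours might be rotating together. The main point, Lemma \ref{Three}, is that for $q\neq2$ it is enough: the vertex can always be put back so as to block the flex. No other graph move is needed, $K_4$ plays no special role, and no joint is moved once it has been placed. The same lemma identifies the trivial flexes, in place of the Mazur--Ulam theorem and the classification of the isometries of $\ell^q$.

The count at a vertex of degree three is the classical one \cite{Lam,Tay}, and the determinant in Lemma \ref{Three} is the $\ell^q$ form of one used in Laman's proof. Constraints with arbitrary coefficients appear in Whiteley \cite{Whi}, and inductions with two kinds of edge appear in Servatius and Whiteley \cite{SW} and Nixon and Power \cite{NP}. None of these results is assumed below.

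\section{Flexes and the rigidity matrix}

Graphs are finite and simple, while multigraphs may have parallel edges but no loops. We write $i(X)$ for the number of edges with both ends in a set $X$ of vertices, and call $X$ \emph{tight} if $i(X)=2|X|-2$. A multigraph $(V,E)$ is \emph{$(2,2)$-sparse} if $i(X)\leq2|X|-2$ for all non-empty $X\subseteq V$, and \emph{$(2,2)$-tight} if moreover $V$ is tight.

Fix a norm on $\bR^2$. A \emph{framework} $(G,p)$ consists of a graph $G=(V,E)$ and a placement $p\in(\bR^2)^V$. The following notions are those of \cite{KP}.

\begin{definition}
An \emph{(infinitesimal) flex} of $(G,p)$ is a vector $u\in(\bR^2)^V$ such that, for every edge $vw$,
\[
\|p_v-p_w+t(u_v-u_w)\|=\|p_v-p_w\|+o(t)\qquad(t\to0).
\]
A \emph{rigid motion} is a family of continuous paths $\gamma_a:[-1,1]\to\bR^2$, $a\in\bR^2$, differentiable at $0$, such that $\gamma_a(0)=a$ and all the distances $\|\gamma_a(t)-\gamma_b(t)\|$ are constant in $t$. A flex is \emph{trivial} if it has the form $u_v=\gamma_{p_v}'(0)$ for a rigid motion. The framework is \emph{infinitesimally rigid} if all its flexes are trivial, and \emph{minimally} so if this property is lost whenever an edge is deleted.
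\end{definition}

\begin{definition}
A framework $(G,p)$ is \emph{well-positioned} if the norm is differentiable at $p_v-p_w$ for every edge $vw$, with gradient $g_{vw}$ say. Its \emph{rigidity matrix} $R(G,p)$ then has as rows the linear functionals $u\mapsto g_{vw}\cdot(u_v-u_w)$, one for each edge. A framework is \emph{regular} if it is well-positioned and no well-positioned placement of $G$ gives a rigidity matrix of larger rank.
\end{definition}

By the chain rule, the flexes of a well-positioned framework form the kernel of $R(G,p)$. The rigidity matrices of \cite{KP} differ from this one only by non-zero scalings of the rows. For edges of length zero see Remark \ref{Zero}.

\section{The $\ell^q$ norms for finite $q$}

Throughout this section the norm is $\|\cdot\|_q$, where $1\leq q<\infty$ and $q\neq2$. Put
\[
\phi(t)=\sgn(t)|t|^{q-1},\qquad J(x,y)=(\phi(x),\phi(y)),
\]
with $\phi(0)=0$. The norm is differentiable away from the origin if $q>1$, and away from the axes if $q=1$. Its gradient at $a$ is $J(a)/\|a\|_q^{q-1}$, so after scaling we may take the row of an edge $vw$ to be
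\begin{equation}\label{bar}
u\mapsto J(p_v-p_w)\cdot(u_v-u_w).
\end{equation}
This expression is symmetric in $v$ and $w$ because $J$ is odd.

\begin{theorem}\label{Main}
A regular framework $(G,p)$ in $(\bR^2,\|\cdot\|_q)$ is minimally infinitesimally rigid if and only if $G$ is $(2,2)$-tight.
\end{theorem}

Call a family of points \emph{separated} if no two of its members lie on a common horizontal or vertical line. All the geometry in the proof is contained in the next lemma.

\begin{lemma}\label{Three}
Let $a_1,a_2,a_3\in\bR^2$ be separated, and suppose that $m_1,m_2,m_3\in\bR^2$ are not all equal. Then, for all $z$ in some non-empty open subset of $\bR^2$, the vectors
\[
\big(J(z-a_i),\ J(z-a_i)\cdot m_i\big)\in\bR^3,\qquad i=1,2,3,
\]
are linearly independent.
\end{lemma}

\begin{proof}
Write $a_i=(x_i,y_i)$ and $m_i=(\alpha_i,\beta_i)$. Exchanging the coordinates if necessary, we may assume that the $\beta_i$ are not all equal. We denote a $3\times3$ matrix by its $i$th row, and consider first
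\[
D(x)=\det\big[\phi(x-x_i),\ 1,\ \beta_i\big]=\sum_i c_i\,\phi(x-x_i),
\]
where $(c_1,c_2,c_3)=(\beta_3-\beta_2,\,\beta_1-\beta_3,\,\beta_2-\beta_1)\neq0$.

There is an $x\notin\{x_1,x_2,x_3\}$ with $D(x)\neq0$. For $q=1$ this holds because $D$ jumps by $2c_i$ at $x_i$. For $q>1$, suppose that $D$ vanishes for all $x>\max_i x_i$, and put $t_i=x-x_i$ for such an $x$. Since $(q-1)(q-2)\neq0$, the equations $D''(x)=D'(x)=D(x)=0$ give
\[
\sum_i\big(c_it_i^{q-3}\big)\,t_i^{\,j}=0,\qquad j=0,1,2.
\]
The $t_i$ are positive and distinct, so this Vandermonde system forces every $c_i$ to vanish, a contradiction.

Fix $x\notin\{x_1,x_2,x_3\}$ with $D(x)\neq0$, and let $\Delta(z)$ be the determinant of the three vectors in the statement. For $y\neq0$, put $s_i=\phi(x-x_i)$ and $\rho_i=\phi(y-y_i)/\phi(y)$. Then
\[
\frac{\Delta(x,y)}{\phi(y)^2}
=\det\big[s_i,\ \rho_i,\ \rho_i\beta_i\big]
+\frac{1}{\phi(y)}\det\big[s_i,\ \rho_i,\ s_i\alpha_i\big].
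\]
As $y\to\pm\infty$ we have $\rho_i\to1$, so the right side tends to $D(x)\pm C$, where $C=0$ if $q>1$ and $C=\det[s_i,\,1,\,s_i\alpha_i]$ if $q=1$. At least one of these two limits is non-zero. Hence $\Delta(x,y)\neq0$ for some $y\notin\{y_1,y_2,y_3\}$. As $\Delta$ is continuous at this point, it is non-zero on a neighbourhood of it.
\end{proof}

\begin{corollary}\label{Trivial}
The trivial flexes of a framework are the constant vectors $(a,\ldots,a)$, $a\in\bR^2$.
\end{corollary}

\begin{proof}
Translations give all the constant vectors. Conversely, let $m(a)=\gamma_a'(0)$ be the velocity field of a rigid motion, and let $a_1,a_2,a_3$ be separated. For every $z$ off the horizontal and vertical lines through these points, differentiating $\|\gamma_z(t)-\gamma_{a_i}(t)\|_q$ at $0$ gives $J(z-a_i)\cdot(m(z)-m(a_i))=0$. With $m_i=m(a_i)$, the three vectors of Lemma \ref{Three} are thus orthogonal to $(m(z),-1)$, and so are dependent for a dense set of $z$. It follows that $m$ is constant on every separated triple. Any two points lie in separated triples which overlap, so $m$ is constant.
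\end{proof}

By a \emph{constraint} on an edge with ends $v,w$ we mean any linear functional on $(\bR^2)^V$ of the form $u\mapsto\xi\cdot(u_v-u_w)$, with $\xi\in\bR^2$. In the following proposition the edges in $B$ are the bars, and the others are auxiliary.

\begin{proposition}\label{Induction}
Let $G=(V,E)$ be a $(2,2)$-sparse multigraph and let $B\subseteq E$ contain no two parallel edges. Then there are a separated placement $p$ and a constraint $r_e$ on each edge $e$ such that $r_e$ is given by \eqref{bar} for all $e\in B$, and the family $(r_e)_{e\in E}$ is linearly independent.
\end{proposition}

\begin{proof}
We use induction on $|V|$, the case of one vertex being trivial. Since $|E|<2|V|$, some vertex $v$ has degree $k\leq3$. Let its edges be $e_i=vw_i$, $1\leq i\leq k$, where the $w_i$ need not be distinct.

\emph{Deleting $v$.} If $k\leq2$, apply the induction hypothesis to $G-v$, and put $m_1=m_2=0$ and $m_3=(1,0)$.

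Suppose that $k=3$. If there were tight sets $X,Y\subseteq V\setminus\{v\}$ with $w_1,w_2\in X$ and $w_2,w_3\in Y$, then
\[
i(X\cup Y\cup\{v\})\geq i(X)+i(Y)-i(X\cap Y)+3\geq2|X\cup Y|+1,
\]
contrary to sparsity. After relabelling, therefore, no tight subset of $V\setminus\{v\}$ contains both $w_1$ and $w_2$. Singletons are tight, so $w_1\neq w_2$, and adding a new edge $f=w_1w_2$ to $G-v$ gives a $(2,2)$-sparse multigraph. Apply the induction hypothesis to it, with $f$ auxiliary. As $r_f$ is not in the span of the other constraints, some $u^*\in(\bR^2)^{V\setminus\{v\}}$ satisfies
\[
r_f(u^*)\neq0,\qquad r_e(u^*)=0\quad\text{for all edges $e$ of $G-v$.}
\]
Put $m_i=u^*_{w_i}$ for $i=1,2,3$. Then $m_1\neq m_2$, since $r_f(u^*)\neq0$.

\emph{Restoring $v$.} In both cases we have a placement and independent constraints for $G-v$, together with vectors $m_1,m_2,m_3$ which are not all equal. Put $a_i=p_{w_i}$ whenever $i\leq k$ and $e_i\in B$. These points are separated, because $B$ has no parallel edges. Choose the remaining $a_i$ in any way that makes $a_1,a_2,a_3$ separated. Now take $p_v$ in the open set given by Lemma \ref{Three}, avoiding finitely many lines so that $p$ remains separated. Put $\xi_i=J(p_v-a_i)$ and
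\[
r_{e_i}(u)=\xi_i\cdot(u_v-u_{w_i}),\qquad 1\leq i\leq k.
\]
This agrees with \eqref{bar} when $e_i\in B$.

Suppose that $\sum_{e\in E}\omega_er_e=0$. Then
\[
\sum_{i=1}^k\omega_{e_i}\xi_i=0\qquad\text{and}\qquad\sum_{i=1}^k\omega_{e_i}\,\xi_i\cdot m_i=0.
\]
The first equation comes from evaluating at vectors supported on $v$. The second is trivial if $k\leq2$, and for $k=3$ it comes from evaluating at $u^*$, extended by $u^*_v=0$. The vectors $(\xi_i,\xi_i\cdot m_i)$ are independent by the choice of $p_v$, so every $\omega_{e_i}$ is zero. The other $\omega_e$ then vanish because the constraints for $G-v$ are independent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
By Corollary \ref{Trivial}, a well-positioned framework is infinitesimally rigid exactly when its rigidity matrix has rank $2|V|-2$. It is therefore minimally infinitesimally rigid exactly when
\begin{equation}\label{iso}
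\rank R(G,p)=|E|=2|V|-2.
\end{equation}

Suppose that \eqref{iso} holds and let $X\subseteq V$ be non-empty. The edges within $X$ give $i(X)$ independent functionals on $(\bR^2)^X$, all vanishing on the constant vectors. Thus $i(X)\leq2|X|-2$, and $G$ is $(2,2)$-tight.

Conversely, let $G$ be $(2,2)$-tight. Since $G$ is simple, Proposition \ref{Induction} applies with $B=E$. It gives a separated, and hence well-positioned, placement whose rigidity matrix has rank $|E|$. The regular placement $p$ must attain this rank too, which proves \eqref{iso}.
\end{proof}

\begin{remark}\label{Zero}
For $q>1$ the definition of regularity in \cite{KP} asks only that the rows \eqref{bar} have maximal rank, and so does not explicitly forbid an edge $e=vw$ with $p_v=p_w$. The theorem remains true in that case, since both of its conditions fail. Indeed, let $F\subseteq E$ index a basis of the row space. Then $e\notin F$, and $(V,F)$ is $(2,2)$-sparse by the count just given. By Proposition \ref{Induction} and the maximality of the rank, $(V,F\cup\{e\})$ is not $(2,2)$-sparse. So $G$ is not $(2,2)$-tight, and $v,w$ lie in a set $X$ which is tight in $(V,F)$. The $2|X|-2$ independent rows within $X$ force each flex of $(G-e,p)$ to be constant on $X$. Deleting $e$ thus creates no new flex, and $(G,p)$ is not minimally infinitesimally rigid.
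\end{remark}

\section{Parallelogram norms}

It remains to treat $q=\infty$. As in \cite{KP} we allow any norm
\[
\|a\|_{\mathcal P}=\max\{|a\cdot b_1|,\,|a\cdot b_2|\},
\]
where $b_1,b_2$ is a basis of $\bR^2$; the standard basis gives $\|\cdot\|_\infty$. A framework is well-positioned when, for each edge $vw$, the maximum defining $\|p_v-p_w\|_{\mathcal P}$ is attained at just one index $k$, called the \emph{colour} of the edge. Let $G_k$ be the graph on $V$ formed by the edges of colour $k$.

\begin{theorem}
For a regular framework $(G,p)$ in $(\bR^2,\|\cdot\|_{\mathcal P})$ the following are equivalent.
\begin{enumerate}
\item[(i)] $(G,p)$ is minimally infinitesimally rigid.
\item[(ii)] $G_1$ and $G_2$ are spanning trees of $G$.
\item[(iii)] $G$ is $(2,2)$-tight.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\max\{|s|,|t|\}=\frac12|s+t|+\frac12|s-t|$, the map
\[
a\mapsto\tfrac12\big(a\cdot(b_1+b_2),\ a\cdot(b_1-b_2)\big)
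\]
is a linear isometry onto $(\bR^2,\|\cdot\|_1)$. It preserves flexes, rigid motions and well-positioned placements, and hence also regularity. So (i) and (iii) are equivalent by Theorem \ref{Main} with $q=1$, and the trivial flexes are again the constant vectors.

An edge $vw$ of colour $k$ imposes the equation $b_k\cdot u_v=b_k\cdot u_w$. The two functions $v\mapsto b_k\cdot u_v$ determine $u$ and can be prescribed independently. Hence $(G,p)$ is infinitesimally rigid exactly when $G_1$ and $G_2$ are both connected, and minimally so exactly when both are trees.
\end{proof}

\section{Further directions}

The formula for the norm matters in the induction only through Lemma \ref{Three}. It would be interesting to have an equally direct form of that lemma for an arbitrary non-Euclidean normed plane, with a view to a short proof of the theorem in \cite{Dew}.

Kitson and Power conjectured that $(d,d)$-tight graphs play the same role in $(\bR^d,\|\cdot\|_q)$ for $1<q<\infty$, $q\neq2$; see \cite{DKN} for partial results and \cite{ST} for a formulation in terms of secant varieties. The combinatorial step above is available for multigraphs in every dimension \cite{Tay}. What the method lacks is a counterpart of Lemma \ref{Three} in which a vertex of degree up to $2d-1$ blocks up to $d-1$ independent flexes at once.

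\end{document}
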